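\documentclass[onecolumn,english]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal steady-state entanglement and output squeezing limit of an
optomechanical system driven through an atomic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies how strongly a cavity field and a high-$Q$ mirror can be
entangled when one laser pumps the cavity through a wall of two-level atoms.
The fluctuations are linearized, and the atomic excitation is kept to all
orders. For a blue-detuned pump in the resolved-sideband regime, we maximize
the steady-state logarithmic negativity over the detunings and the atom-cavity
coupling in closed form. The optimum can exceed $\ln2$ once the optomechanical
coupling $g$ reaches $5.5$ times the cavity decay rate $\kappa$, and it tends to
$\ln(1+2\gamma_a/\kappa)$ for large $g$, where $\gamma_a$ is the atomic decay
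rate. With the best $\gamma_a$ it grows as $\frac12\ln(g/\kappa)$, a rate that
no linear medium coupled to the cavity can improve in this regime. At fixed
mechanical frequency and unrestricted drive, the optimum for $\gamma_a=20\kappa$
lies between $3.65$ and $3.74$, whereas about $0.34$ was reported earlier for
this system. We also derive a positive lower bound on the output spectrum, which
excludes complete squeezing.
\end{abstract}
\maketitle

\section{Introduction}

Radiation pressure can entangle light with a massive object and squeeze the light
that leaves a cavity \cite{AKM,Vitali}. Stationary entanglement between a
levitated oscillator and an optical field has recently been reported
\cite{Deplano}.

Inside a singly driven cavity, stability keeps the logarithmic negativity $E_N$
small. On the blue sideband $E_N\le\ln2$ in the rotating-wave approximation
\cite{Genes08}. On the red side the largest value found at the edge of
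bistability is $\ln(5/3)$ \cite{Ghobadi}. Reference \cite{Linowski} gives evidence
that $\ln2$ limits any two locally damped modes. Wang and Clerk \cite{WC} passed
this limit by cooling a Bogoliubov mode of two cavities with a lossy third mode.
They obtained $E_N\to\ln(2+\gamma/\kappa)$, where $\gamma/\kappa$ is the ratio of
the auxiliary and cavity decay rates. The idea has been applied to photon-phonon
entanglement by means of two tones and a modulated coupling \cite{Liao}, and by
means of a magnon mode \cite{Liu}. In these schemes the auxiliary mode interacts
directly with both parties.

An atomic ensemble interacts only with the light. It can nevertheless redistribute
entanglement \cite{GVT}, provide frequency-selective loss or gain \cite{GRV}, and
enhance entanglement through its nonlinearity \cite{Chen}. Yakup, Ren, Bake and
Turek \cite{Yakup} considered an ensemble that forms one cavity wall and receives
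the pump, following the indirect driving model of Ref.~\cite{Turek}. They kept the
first nonlinear atomic correction and evaluated the model at selected parameters.
For $\gamma_a=20\kappa$ they reported a peak $E_N\simeq0.34$ near the red sideband,
and also complete squeezing of the output.

In this paper we show that the same system supports much stronger entanglement at a
different working point, with no second tone and no atom-mirror coupling. The main
result is the exact resolved-sideband optimum, Eq.~(\ref{eq:opt}), together with a
necessary and sufficient threshold and explicit stable settings that approach the
optimum. We use the Bogoliubov-mode picture of Ref.~\cite{WC}, but with different
roles. The cavity loss itself cools the mode that carries the entanglement, and
the atoms keep the other mode stable. For large $g$ the result comes within
$\ln[(2\kappa+2\gamma_a)/(\kappa+2\gamma_a)]$ of an upper bound that holds for every
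quadratic three-mode Hamiltonian with the same losses, including those with a
direct coupling to the mirror.

Section~\ref{sec:model} gives the model and its steady state.
Section~\ref{sec:dyn} derives the fluctuation equations and bounds the output
spectrum. Section~\ref{sec:opt} solves the entanglement optimization.
Section~\ref{sec:ext} treats thermal noise, other media and a fixed mechanical
frequency, and Sec.~\ref{sec:con} concludes.

\section{System Setup and Steady State}\label{sec:model}

The left wall consists of $N$ two-level atoms driven with Rabi amplitude $\Omega$,
and the right wall is a movable mirror. We use the Holstein-Primakoff
representation \cite{HP} without expanding the square root. In the frame of the
laser, with $\hbar=1$, the Hamiltonian of Ref.~\cite{Yakup} is then
\begin{equation}
H=\Delta_cc^\dagger c+\Delta_aB^\dagger B+\frac{\omega_m}{2}(x^2+p^2)
-G_0c^\dagger c\,x
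+\Big[(Gc+\sqrt N\,\Omega)B^\dagger\sqrt{1-B^\dagger B/N}+{\rm H.c.}\Big].
\end{equation}
Here $c$ and $B$ describe the cavity and the collective atomic mode, and $\Delta_c$
and $\Delta_a$ are their detunings. The constants $G$ and $G_0$ are the collective
atom-cavity coupling and the single-photon optomechanical coupling.

We adopt the dissipation model of Ref.~\cite{Yakup}. The amplitudes $c$ and $B$
decay at rates $\kappa$ and $\gamma_a$ into independent vacuum baths. The mirror
feels a friction $-\gamma_mp$ and a Brownian force $\xi$. As in that work, we
linearize about a classical steady state, which is appropriate for large atom and
photon numbers. All statements below concern this linearized theory.

Write $B=\sqrt{Nn}\,e^{i\phi}$, where $0<n<1$ is the excited fraction, and let
$f=\sqrt{n(1-n)}$ and $F=\Omega+Gc/\sqrt N$. The classical equations are
\begin{subequations}\label{eq:classical}
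\begin{align}
\dot n&=-2\gamma_an+2f\,{\rm Im}(Fe^{-i\phi}),\qquad
\dot\phi=-\Delta_a-2f'(n)\,{\rm Re}(Fe^{-i\phi}),\\
\dot c&=-[\kappa+i(\Delta_c-G_0x)]c-iG\sqrt N\,fe^{i\phi}.
\end{align}
\end{subequations}
In the steady state $x_s=G_0|c_s|^2/\omega_m$. With $\Delta=\Delta_c-G_0x_s$, the
stationary solutions are parametrized by a real dressed frequency $\omega_d$:
\begin{equation}\label{eq:steady}
\Delta_a=(1-2n)\omega_d,\qquad
Fe^{-i\phi}=-\omega_df+\frac{i\gamma_an}{f},\qquad
c_s=\frac{-iG\sqrt N\,fe^{i\phi}}{\kappa+i\Delta}.
\end{equation}
The effective optomechanical coupling is
\begin{equation}\label{eq:g}
g=\frac{G_0|c_s|}{\sqrt2}=G_0G\sqrt{\frac{Nn(1-n)}{2(\kappa^2+\Delta^2)}}.
\end{equation}

These relations can be inverted. Given $n,\omega_d,\Delta,G$ and $g$, they fix $N$,
$\Delta_a$ and $\Delta_c$. The pump follows from
$\Omega e^{-i\phi}=-\omega_df+i\gamma_an/f+iG^2f/(\kappa+i\Delta)$.
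Treating $G$ and $N$ as independent, as Ref.~\cite{Yakup} does, we may therefore
use $n,\omega_d,\Delta,G,g$ as the control parameters.

\section{Linearized Dynamics and Output Field Spectrum}\label{sec:dyn}

Define the canonical quadratures
\begin{equation}
X+iY=\sqrt2\,e^{-i\phi}\delta c,\qquad
Q=\sqrt{N/2}\;\delta n/f,\qquad P=\sqrt{2N}\,f\,\delta\phi .
\end{equation}
The quadratures of $e^{-i\phi}\delta B$ are then $\sqrt{1-n}\,Q$ and $P/\sqrt{1-n}$.
We linearize Eqs.~(\ref{eq:classical}) using $2ff'=1-2n\equiv z$ and
$f''=-1/(4f^3)$, and add the vacuum inputs:
\begin{subequations}\label{eq:lin}
\begin{align}
\dot X&=-\kappa X+\Delta Y+GP-2g\sin\vartheta\,\delta x+\sqrt{2\kappa}\,X_{in},\\
\dot Y&=-\kappa Y-\Delta X-zGQ+2g\cos\vartheta\,\delta x+\sqrt{2\kappa}\,Y_{in},\\
\dot Q&=-\gamma_QQ+\omega_dP+GY+\sqrt{2\gamma_a/(1-n)}\;u_{in},\\
\dot P&=-\gamma_PP-\omega_dQ-zGX+\sqrt{2\gamma_a(1-n)}\;v_{in},\\
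\delta\dot x&=\omega_m\delta p,\qquad
\delta\dot p=-\omega_m\delta x-\gamma_m\delta p
+2g(X\cos\vartheta+Y\sin\vartheta)+\xi .
\end{align}
\end{subequations}
Here $\gamma_Q=\gamma_a/(1-n)$, $\gamma_P=z\gamma_Q$ and
$e^{i\vartheta}=-(\Delta+i\kappa)/\sqrt{\kappa^2+\Delta^2}$. Note that
$\gamma_Q+\gamma_P=2\gamma_a$. Let $J$ be the drift matrix of these equations. A
working point is stable if all eigenvalues of $J$ have negative real parts.

Consider an output quadrature of $c_{out}=\sqrt{2\kappa}\,c-c_{in}$ in the direction
$\mathbf e=(\cos\theta,\sin\theta)$. Let $S_\theta(\omega)$ be its spectrum, with the
vacuum level equal to one. The intensity spectrum corresponds to one value of
$\theta$. Introduce the row vector
\begin{equation}
w=2\kappa\,(\mathbf e,0,0,0,0)(-i\omega-J)^{-1},
\end{equation}
and set $w_c=(w_X,w_Y)$ and $w_a=(w_Q/\sqrt{1-n},\sqrt{1-n}\,w_P)$. The cavity
inputs enter the output with coefficients $w_c-\mathbf e$, and the atomic inputs
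with coefficients $\sqrt{\gamma_a/\kappa}\,w_a$. The baths are independent and the
mechanical contribution is nonnegative, so
\begin{equation}
S_\theta(\omega)\ge|w_c-\mathbf e|^2+\frac{\gamma_a}{\kappa}|w_a|^2 .
\end{equation}
For $n\neq1/2$, the $P$ and $Q$ components of the equation
$w(-i\omega-J)=2\kappa(\mathbf e,0,0,0,0)$ give $Gw_c^T=\mathcal Mw_a^T$, where
\begin{equation}
\mathcal M=\begin{pmatrix}1&0\\0&-1/z\end{pmatrix}
\begin{pmatrix}-\omega_d&\gamma_P-i\omega\\ \gamma_Q-i\omega&\omega_d\end{pmatrix}
\begin{pmatrix}\sqrt{1-n}&0\\0&1/\sqrt{1-n}\end{pmatrix}.
\end{equation}
Put $C(\omega)=\gamma_aG^2/(\kappa\|\mathcal M\|^2)$, where $\|\mathcal M\|$ is the
largest singular value. Then $S_\theta\ge(1-|w_c|)^2+C|w_c|^2$, and minimizing over
$|w_c|$ gives
\begin{equation}\label{eq:floor}
S_\theta(\omega)\ge\frac{C(\omega)}{1+C(\omega)}>0 .
\end{equation}

This bound holds for every cavity detuning, mirror and temperature. For $n\to0$ it
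is a loss limit of the familiar kind, with
$\|\mathcal M\|^2=\gamma_a^2+(|\omega_d|+|\omega|)^2$. The same argument applies to
the truncated equations of Ref.~\cite{Yakup}, whose atom-cavity coupling matrix is
invertible for $n\ne2/3$. The complete squeezing reported there therefore cannot
occur. The spectrum used in that work adds the amplitudes of the independent cavity
and atomic inputs before squaring them, which allows a spurious cancellation.

\section{Optimal Steady-State Entanglement}\label{sec:opt}

The logarithmic negativity of the cavity and the mirror is $E_N=\max[0,-\ln\eta]$.
Here $\eta/2$ is the smallest symplectic eigenvalue of their partially transposed
covariance matrix \cite{Simon,VW}. Equivalently,
\begin{equation}\label{eq:var}
\eta=\min_L\frac{\langle\{L,L^\dagger\}\rangle}
{\big|[L_c,L_c^\dagger]-[L_m,L_m^\dagger]\big|},
\end{equation}
where $L=L_c+L_m$ is a complex linear combination of cavity and mirror fluctuations.

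From now on we take the high-$Q$ limit, $\gamma_m\to0$ at a fixed thermal decoherence
rate $\Lambda=\gamma_m(n_{th}+1/2)$. The symmetrized correlation of $\xi$ is then
$2\Lambda\delta(t-t')$. This noise only adds a positive matrix to the covariance, so
an upper bound on $E_N$ at $\Lambda=0$ holds for all $\Lambda$. By continuity, each
stable working point found below remains stable for sufficiently small $\gamma_m>0$,
with nearly the same $E_N$.

Let $b=(Q+iP)/\sqrt2$ and $m=(\delta x+i\delta p)/\sqrt2$, and absorb the phase $\phi$
into $\delta c$. The atom-cavity interaction in Eqs.~(\ref{eq:lin}) is
\begin{equation}
G(zQX+PY)=(1-n)G(b^\dagger\delta c+{\rm H.c.})-nG(b\,\delta c+{\rm H.c.}).
\end{equation}
The excitation thus produces a pair-creation term of strength $h=nG$. To make it
resonant we choose
\begin{equation}
\Delta=-\omega_m+\delta_c,\qquad \omega_d=\omega_m-\delta_b .
\end{equation}
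By the resolved-sideband regime we mean the limit $\omega_m\to\infty$ with
$\delta_c$, $\delta_b$ and all other rates fixed. Averaging over the fast rotation,
the vector $a=(\delta c,m^\dagger,b^\dagger)^T$ obeys
\begin{equation}\label{eq:rwa}
\dot a=\bar Ja+\begin{pmatrix}\xi_c\\ \xi_m\\ \xi_b\end{pmatrix},\qquad
\bar J=\begin{pmatrix}-\kappa-i\delta_c&ig&ih\\-ig&0&0\\
-ih&0&-\gamma_a-i\delta_b\end{pmatrix}.
\end{equation}
The noises are independent. The strengths of
$\langle\{\xi_j(t),\xi_j^\dagger(t')\}\rangle$ are $2\kappa$, $2\Lambda$ and
$2\gamma_a\nu$, where
\begin{equation}
\nu=\frac12\Big(1-n+\frac1{1-n}\Big)\ge1 .
\end{equation}
Appendix~\ref{app:avg} shows that if $\bar J$ is stable, then Eqs.~(\ref{eq:lin}) are
stable for large $\omega_m$ and their covariance converges to that of
Eq.~(\ref{eq:rwa}). We abbreviate
\begin{equation}
\Gamma=\kappa+\gamma_a,\qquad \rho=\frac{\Gamma}{\gamma_a},\qquad
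\zeta=\frac{\gamma_a\Gamma}{g^2},\qquad
\ell=\frac{2}{1+\nu}=\frac{4(1-n)}{(2-n)^2}.
\end{equation}

We now set $\Lambda=0$ and maximize $E_N$ over $\delta_c$, $\delta_b$ and $G$ at fixed
$g,\kappa,\gamma_a,n$. The method is to parametrize the steady state and solve for the
controls. The moments $W_{jk}=2\langle a_k^\dagger a_j\rangle$ form a positive
semidefinite matrix that satisfies
\begin{equation}\label{eq:lyap}
\bar JW+W\bar J^\dagger=-{\rm diag}[0,0,2\gamma_a(1+\nu)].
\end{equation}
Write $\alpha=W_{11}$. The diagonal entries of Eq.~(\ref{eq:lyap}) give
\begin{equation}\label{eq:diag}
{\rm Im}\,W_{12}=0,\qquad h\,{\rm Im}\,W_{13}=\kappa\alpha,\qquad
W_{33}=1+\nu+\kappa\alpha/\gamma_a .
\end{equation}
The off-diagonal entries give
\begin{subequations}\label{eq:off}
\begin{align}
(\kappa+i\delta_c)W_{12}&=ig(\alpha+W_{22})+ihW_{23}^*,\label{eq:off1}\\
[\Gamma+i(\delta_c-\delta_b)]W_{13}&=igW_{23}+ih(\alpha+W_{33}),\\
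(\gamma_a-i\delta_b)W_{23}&=-igW_{13}+ihW_{12}.
\end{align}
\end{subequations}

An entangled state has $W_{12}\ne0$, hence $\alpha>0$ and $h\neq0$. By
Eq.~(\ref{eq:diag}) and the real part of Eq.~(\ref{eq:off1}), there are real numbers
$\tau,y,d$ such that
\begin{equation}\label{eq:param}
W_{12}=\frac{\alpha}{\tau},\qquad W_{23}=\frac{\kappa\alpha}{h\tau}(y+i),\qquad
W_{13}=\frac{\kappa\alpha}{h}(y+d+i).
\end{equation}
Define
\begin{equation}
\sigma=\frac{\alpha+W_{33}}{\alpha}=\rho+\frac{1+\nu}{\alpha},\qquad
r=\frac{\Gamma\alpha d}{(1+\nu)g\tau}.
\end{equation}
The remaining five real equations in (\ref{eq:off}) are equivalent to
\begin{gather}
\delta_b=g\tau-\gamma_ay,\qquad
\delta_c=g(\tau+1/\tau)+\kappa y+\Gamma d,\qquad
h^2=\kappa[\gamma_a(1+y^2)+g\tau d],\label{eq:controls}\\
W_{22}=\alpha/\tau^2+(1+\nu)r,\label{eq:W22}\\
\Gamma[1+(y+d)^2]+gd/\tau=\sigma h^2/\kappa .\label{eq:constraint}
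\end{gather}
Only Eq.~(\ref{eq:constraint}) restricts the state. It excludes $d=0$, because
$\sigma>\rho$. Positivity of $W$ and Eq.~(\ref{eq:W22}) then give $r>0$. Eliminating
$h^2$ from Eq.~(\ref{eq:constraint}) and dividing by $\Gamma d$, we find
\begin{equation}
2y+d+\frac g\Gamma\Big(\frac1\tau-\rho\tau\Big)
=\frac{\gamma_a(1+y^2)+g\tau d}{g\tau r}.
\end{equation}
Inserting $d=(1+\nu)g\tau r/(\Gamma\alpha)$ and completing the square in $y$ turns
this into
\begin{equation}\label{eq:square}
\zeta\,(y-g\tau r/\gamma_a)^2=r-\zeta-\sigma\tau^2r(1-r).
\end{equation}

The cavity and the mirror are in a two-mode squeezed thermal state, for which $\eta$
is the smaller root of $(\alpha+1-\eta)(W_{22}-1-\eta)=W_{12}^2$. For $\eta<1$ this
equation reads
\begin{equation}\label{eq:eta}
\frac1{\tau^2}=[1+\eta-(1+\nu)r]\Big(\frac1{1-\eta}+\frac1\alpha\Big).
\end{equation}
It follows that $r<\ell\le1$. The right side of Eq.~(\ref{eq:square}) must be
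nonnegative, so $r>\zeta$ and
\begin{equation}
r(1-r)\Big(\rho+\frac{1+\nu}{\alpha}\Big)\le
(r-\zeta)[1+\eta-(1+\nu)r]\Big(\frac1{1-\eta}+\frac1\alpha\Big).
\end{equation}
The coefficient of $1/\alpha$ is strictly larger on the left, because $r>r-\zeta$ and
$\nu>\eta$. The inequality therefore becomes strict when both $1/\alpha$ terms are
removed. Rearranging, every entangled steady state satisfies
\begin{equation}\label{eq:Phi}
1-\eta<\Phi(r)\equiv\frac{(1+\nu)(r-\zeta)(\ell-r)}{\rho r(1-r)+r-\zeta},
\qquad \zeta<r<\ell .
\end{equation}

This bound is approached by stable states. Take any $r\in(\zeta,1)$ and $\alpha>0$, and
put
\begin{equation}\label{eq:design}
\tau=\sqrt{\frac{r-\zeta}{\sigma r(1-r)}},\qquad y=\frac{g\tau r}{\gamma_a},\qquad
d=\frac{(1+\nu)g\tau r}{\Gamma\alpha}.
\end{equation}
Choose $\delta_b$, $\delta_c$ and $G=h/n$ from Eq.~(\ref{eq:controls}). Since
Eq.~(\ref{eq:square}) holds, the matrix $W$ defined by Eqs.~(\ref{eq:diag}),
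(\ref{eq:param}) and (\ref{eq:W22}) solves Eq.~(\ref{eq:lyap}). By
Eq.~(\ref{eq:constraint}), the Schur complement $T$ of its entry $W_{11}$ has
\begin{equation}
T_{22}=(1+\nu)r,\qquad T_{23}=-\frac{\kappa\alpha d}{h\tau},\qquad
T_{33}=\frac{1+\nu}{\rho}+\frac{T_{23}^2}{T_{22}} .
\end{equation}
Hence $W$ is positive definite. For a left eigenvector,
$v^\dagger\bar J=\lambda v^\dagger$, Eq.~(\ref{eq:lyap}) gives
\begin{equation}
({\rm Re}\,\lambda)\,v^\dagger Wv=-\gamma_a(1+\nu)|v_3|^2 .
\end{equation}
If $v_3$ vanished, the third column of $\bar J$ would force $v_1=0$, and the first
column would then force $v_2=0$. Thus ${\rm Re}\,\lambda<0$ and the working point is
stable. As $\alpha\to\infty$, the smaller root $\eta$ tends to
$[1-\tau^2+(1+\nu)r\tau^2]/(1+\tau^2)$ evaluated at $\sigma=\rho$, which equals
$1-\Phi(r)$.

It remains to maximize $\Phi$. Partial fractions give
\begin{equation}
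\frac{1+\nu}{\Phi(r)}=\rho+\frac1{\ell-\zeta}
\Big(\frac{K_1}{r-\zeta}+\frac{K_2}{\ell-r}\Big),\qquad
K_1=\rho\zeta(1-\zeta),\quad K_2=\ell-\zeta+\rho\ell(1-\ell).
\end{equation}
This is smallest at $r=(\ell\sqrt{K_1}+\zeta\sqrt{K_2})/(\sqrt{K_1}+\sqrt{K_2})$.
We have thus proved the main result. \emph{At $\Lambda=0$, Eq.~(\ref{eq:rwa}) has a
stable entangled steady state for some $\delta_c,\delta_b,G$ if and only if}
\begin{equation}\label{eq:threshold}
g^2>\gamma_a(\kappa+\gamma_a)\frac{(2-n)^2}{4(1-n)} .
\end{equation}
\emph{In that case}
\begin{equation}\label{eq:opt}
\sup_{\delta_c,\delta_b,G}E_N=-\ln\eta_*,\qquad
\eta_*=1-\frac{1+\nu}{\rho+\big(\sqrt{K_1}+\sqrt{K_2}\big)^2/(\ell-\zeta)^2}.
\end{equation}

We now discuss this formula. For weak excitation, $n\to0$, it reduces to
\begin{equation}\label{eq:weak}
\sup E_N=\ln\frac{\kappa+2\gamma_a+2\gamma_a\Gamma/g}
{\kappa+2\gamma_a\Gamma/g+2\gamma_a^2\Gamma/g^2}.
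\end{equation}
With $\gamma_a=\kappa$, this exceeds $\ln2$ for
$g>(2+2\sqrt3)\kappa\simeq5.46\kappa$. For $g\to\infty$, Eq.~(\ref{eq:opt}) gives
\begin{equation}\label{eq:largeg}
\sup E_N\to\ln(1+2\gamma_a/\kappa)\qquad\text{for every }n .
\end{equation}

At finite $g$ there is a best atomic linewidth. For small $\rho-1$ and $\zeta$,
Eq.~(\ref{eq:opt}) becomes
$\eta_*=[\kappa/(2\gamma_a)+\sqrt\nu\,\gamma_a/g][1+o(1)]$. Since $\Phi$ decreases with
$\rho$ and $\zeta$, this is the only region where $\eta_*$ can tend to zero. The best
choice is therefore $\gamma_a^2\simeq g\kappa/(2\sqrt\nu)$, and
\begin{equation}\label{eq:scaling}
\sup_{\gamma_a,\delta_c,\delta_b,G}E_N=\frac12\ln\frac{g}{2\sqrt\nu\,\kappa}+o(1),
\qquad g/\kappa\to\infty .
\end{equation}

The atomic excitation has two effects. It is necessary, because it supplies $h=nG$,
and a larger $n$ lowers the required $G$. It also adds noise through $\nu$, and $\Phi$
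decreases with $\nu$. In this regime, raising $n$ at fixed $g$ therefore lowers the
optimum. The penalty is small at the highest excitation of Ref.~\cite{Yakup},
$n=0.255$, where $\nu\simeq1.04$.

The supremum lies at the edge of stability, but most of it is available with small
fluctuations. Take $\gamma_a=3\kappa$, $g=20\kappa$ and $n=1/4$, for which
$-\ln\eta_*\simeq1.23$. With $r=\sqrt\zeta$ and $\alpha=49/4$,
Eqs.~(\ref{eq:controls}) and (\ref{eq:design}) give
\begin{equation}
G\simeq11.0\kappa,\qquad\delta_c\simeq42.2\kappa,\qquad\delta_b\simeq13.5\kappa .
\end{equation}
Equation~(\ref{eq:eta}) then gives $\eta\simeq0.320$, or $E_N\simeq1.14$, with only
$\langle\delta c^\dagger\delta c\rangle\simeq6.1$.

\section{Effects of Thermal Noise, the Medium and the Mechanical Frequency}
\label{sec:ext}

We first restore the thermal noise. For $\zeta<1$, choose $r=\sqrt\zeta$ in
Eq.~(\ref{eq:design}). As $\alpha\to\infty$ this gives $\tau=\rho^{-1/2}$, $y=1$ and
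$h^2=2\kappa\gamma_a$. Appendix~\ref{app:thermal} shows that along this stable family
\begin{equation}\label{eq:thermal}
\limsup_{\alpha\to\infty}\eta\le\frac1{\kappa+2\gamma_a}
\left[\kappa+\frac{(1+\nu)\sqrt\rho\,\gamma_a^2}{g}
+\frac\Lambda\rho\Big(1+\frac{\sqrt\rho\,(\gamma_a^2+\kappa^2)}{\kappa g}\Big)\right].
\end{equation}
For $\gamma_a=3\kappa$, $g=20\kappa$ and $n=1/4$, values $E_N>0.76>\ln2$ are still
reached at $\Lambda=\kappa$. For large enough $g$, entanglement survives whenever
$\Lambda<2\Gamma$. Setting $\gamma_a=\sqrt{g\kappa}$ shows that the optimum is
$\frac12\ln(g/\kappa)+O(1)$ at every fixed $\Lambda/\kappa$.

Next we ask whether a richer medium could grow faster. Replace $b^\dagger$ in
Eq.~(\ref{eq:rwa}) by any finite set of annihilation or creation operators of other
modes. These may couple linearly to $\delta c$, to each other and to their own baths,
but not to the mirror. Appendix~\ref{app:upper} shows that, uniformly over all stable
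systems of this kind,
\begin{equation}\label{eq:media}
E_N\le\frac12\ln\frac{27g}{2\pi\kappa}+o(1),\qquad g/\kappa\to\infty .
\end{equation}
Comparison with Eq.~(\ref{eq:scaling}) shows that one weakly excited atomic line
already has the best growth rate. Further lines can add at most
$\frac12\ln(27/\pi)\simeq1.08$.

Finally, resolved sidebands are not needed in principle. Fix any $\omega_m$, $\kappa$,
$\gamma_a$, $\Lambda$ and $n$ in the full equations (\ref{eq:lin}), and take the
supremum over all stable choices of $\Delta,\omega_d,G,g$. Then
\begin{equation}\label{eq:global}
\ln\Big(1+\frac{2\gamma_a}{\kappa}\Big)-\ln\frac{3}{2\sqrt2}\;\le\;\sup E_N\;\le\;
\ln\Big(2+\frac{2\gamma_a}{\kappa}\Big).
\end{equation}
The lower bound is derived in Appendix~\ref{app:spring} and uses a stiff optical
spring. The upper bound is derived in Appendix~\ref{app:upper} for an arbitrary
quadratic Hamiltonian of the three modes. For the values $\gamma_a=20\kappa$ and
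$\omega_m=16\kappa$ of Ref.~\cite{Yakup}, Eq.~(\ref{eq:global}) gives
$3.65<\sup E_N<3.74$. The optical-spring construction needs very large detunings and
atom numbers. It identifies the limit of the model and is not a proposal for the
device dimensions of Ref.~\cite{Yakup}.

Appendix~\ref{app:spring} also displays the mechanism. The cavity and the mirror form
two Bogoliubov modes, in which the cavity has commutator weights $1+s$ and $-s$. Cavity
loss damps the first mode at rate $\kappa(1+s)$ and keeps it near its vacuum, which
gives $E_N\gtrsim\ln(1+2s)$. The same loss amplifies the second mode at rate $\kappa s$.
The atoms, tuned to that mode, can compensate for this gain as long as
$\kappa s<\gamma_a$. This explains the value in Eq.~(\ref{eq:largeg}).

\section{Conclusion}\label{sec:con}

We have analyzed the indirectly driven optomechanical cavity to all orders in the
atomic excitation. Atomic noise imposes the lower bound (\ref{eq:floor}) on the output
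spectrum, so the squeezing is not complete. The entanglement, however, can be much
larger than previously found. Equations~(\ref{eq:threshold}) and (\ref{eq:opt}) give
its exact threshold and optimum for a blue-detuned pump in the resolved-sideband regime.
With a single laser it passes $\ln2$ at moderate coupling and grows without bound, at
the best rate available to a linear medium that couples only to the cavity.

These results concern the linearized, high-$Q$ model with the collective damping of
Ref.~\cite{Yakup}, and stability means local stability of the chosen branch. That
damping law is phenomenological at high excitation. The conclusions hold for arbitrarily
small $n>0$, where it is most reliable.

\appendix

\section{Averaging over fast rotations}\label{app:avg}

Let $J=DJ_0+J_1+o(1)$ as $D\to\infty$, where $J_0$ is diagonalizable with imaginary
eigenvalues. Let the diffusion matrix tend to $\mathcal D$. Denote by $\bar J_1$ and
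$\bar{\mathcal D}$ the time averages of $e^{J_0t}J_1e^{-J_0t}$ and
$e^{J_0t}\mathcal De^{J_0^Tt}$, and suppose that $\bar J_1$ is stable.

The matrix $\bar J_1-J_1$ connects only distinct eigenvalues of $J_0$, so it equals
$[J_0,Z]$ for some $Z$. Conjugation by $1+Z/D$ turns $J$ into $DJ_0+\bar J_1+o(1)$.
Since $J_0$ commutes with $\bar J_1$, the propagator $e^{(DJ_0+\bar J_1)t}$ decays
exponentially, uniformly in $D$. By Gr\"onwall's inequality, the $o(1)$ term changes it
by $o(1)$ times a fixed decaying exponential. Hence $J$ is stable for large $D$, and its
steady covariance is
\begin{equation}
V=\int_0^\infty e^{\bar J_1t}e^{DJ_0t}\,\mathcal D\,e^{DJ_0^Tt}e^{\bar J_1^Tt}dt+o(1)
\;\longrightarrow\;\int_0^\infty e^{\bar J_1t}\,\bar{\mathcal D}\,e^{\bar J_1^Tt}dt
\end{equation}
by the Riemann-Lebesgue lemma.

In Sec.~\ref{sec:opt} we have $D=\omega_m$ and $\vartheta\to0$. The operators
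$\delta c$, $m^\dagger$ and $b^\dagger$ share one eigenvalue of $J_0$. The atomic damping
averages to $(\gamma_Q+\gamma_P)/2=\gamma_a$ and the atomic noise to $2\gamma_a\nu$. This
gives Eq.~(\ref{eq:rwa}).

\section{Thermal noise}\label{app:thermal}

At the limiting point of the family with $r=\sqrt\zeta$, we have $\tau=\rho^{-1/2}$,
$h^2=2\kappa\gamma_a$, $\delta_b=g\tau-\gamma_a$ and $\delta_c=g(\tau+1/\tau)+\kappa$.
The matrix $\bar J$ has the eigenvalue $-ig\tau$, with right eigenvector $(\tau,1,k)^T$
and $k=-ih\tau/[\gamma_a(1-i)]$. The operators $L=\delta c-\tau m^\dagger$ and
$L'=b^\dagger-km^\dagger$ do not contain this undamped mode. In the frame rotating with
it,
\begin{align}
\dot L&=-[\kappa(1+i)+ig\tau\kappa/\gamma_a]L+ihL'+\xi_c-\tau\xi_m,\\
\dot L'&=-\gamma_a(1-i)L'+i(gk-h)L+\xi_b-k\xi_m .
\end{align}
The solution is
\begin{equation}
L(\omega)=\frac{[\gamma_a(1-i)-i\omega]\xi_c+ih\xi_b
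-\tau[\Gamma-i(\gamma_a-\kappa)-i\omega]\xi_m}{\mathcal P(-i\omega)},
\end{equation}
where $\mathcal P(\lambda)=\lambda^2+[\Gamma+i(\kappa-\gamma_a+g\tau\kappa/\gamma_a)]
\lambda+2\kappa g\tau$. The roots of $\mathcal P$ have a positive product and a sum with
negative real part, so both are stable. The Lyapunov equation of this second-order system
gives
\begin{equation}
\int\frac{d\omega}{2\pi}\frac{(1,\;\omega,\;\omega^2)}{|\mathcal P(-i\omega)|^2}
=\Big(\frac1{4\Gamma\kappa g\tau},\;0,\;\frac1{2\Gamma}\Big).
\end{equation}
Therefore
\begin{equation}
\Gamma\langle\{L,L^\dagger\}\rangle=\kappa+\frac{(1+\nu)\gamma_a^2}{g\tau}
+\Lambda\tau^2\Big(1+\frac{\gamma_a^2+\kappa^2}{\kappa g\tau}\Big).
\end{equation}
The eigenvalue $-ig\tau$ is simple. For large finite $\alpha$ we can therefore define $L$
and $L'$ from the nearby eigenvector, and their closed equations and variances converge to
those above. Inserting $L$ in Eq.~(\ref{eq:var}), with
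$1+\tau^2=(\kappa+2\gamma_a)/\Gamma$, proves Eq.~(\ref{eq:thermal}).

\section{Optical-spring construction}\label{app:spring}

Choose $0<s<\gamma_a/\kappa$ and define
\begin{equation}
\omega_1=\sqrt{\frac{1+s}{1+2s}},\qquad\omega_2=\sqrt{\frac{s}{1+2s}} .
\end{equation}
We require $\omega_2\ne z$, which excludes at most one value of $s$. Fix $G$ with
$G^2(\omega_2-z)^2>4\omega_2\kappa\gamma_a$. Set
\begin{equation}
\Delta=-D,\qquad\omega_d=\omega_2D,\qquad 2g\sqrt{\omega_m/D}=\omega_1\omega_2D,
\end{equation}
and let $D\to\infty$. Rotate the cavity quadratures by $\vartheta=O(1/D)$, and rescale the
mirror by $\tilde x=\sqrt{D/\omega_m}\,\delta x$ and
$\tilde p=\sqrt{\omega_m/D}\,\delta p$. These local transformations leave $E_N$ unchanged.
The bare restoring force and the thermal diffusion are now $O(1/D)$.

The terms of order $D$ are $\dot b=-iD\omega_2b$ and
\begin{equation}
\dot X=-DY,\qquad\dot Y=D(X+\omega_1\omega_2\tilde x),\qquad
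\dot{\tilde x}=D\tilde p,\qquad\dot{\tilde p}=D\omega_1\omega_2X .
\end{equation}
Since $\omega_1^2+\omega_2^2=1$, the operators
\begin{equation}
L_j=Y+i\omega_jX-\frac{\omega_1\omega_2}{\omega_j^2}(\tilde p-i\omega_j\tilde x)
\end{equation}
obey $\dot L_j=-iD\omega_jL_j$. The cavity and mirror parts of $[L_j,L_j^\dagger]$ are
$-2\omega_j$ and $2(1-\omega_j^2)/\omega_j$. The normalized annihilation operators are thus
\begin{equation}
\beta_1=\sqrt{\frac{1+s}{2\omega_1}}\,L_1^\dagger,\qquad
\beta_2=\sqrt{\frac{s}{2\omega_2}}\,L_2 .
\end{equation}
Their cavity and mirror commutator weights are $(1+s,-s)$ and $(-s,1+s)$, respectively.

We apply Appendix~\ref{app:avg}. After averaging, $\beta_2$ is amplified at rate $\kappa s$
and $b$ is damped at rate $\gamma_a$. They exchange excitations with a coupling $g_2$ given
by $|g_2|^2=G^2(\omega_2-z)^2s/(4\omega_2)$. This pair is stable because
$\kappa s<\gamma_a$ and $|g_2|^2>\kappa s\gamma_a$.

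The mode $\beta_1$ decouples. It is damped at rate $\kappa(1+s)$ and receives noise of
strength $\kappa(1+s)(1+\omega_1^2)/\omega_1$. Since $1/2<\omega_1^2<1$,
\begin{equation}
\langle\{\beta_1,\beta_1^\dagger\}\rangle\to\frac{1+\omega_1^2}{2\omega_1}
<\frac{3}{2\sqrt2}.
\end{equation}
With $L=\beta_1$, the denominator in Eq.~(\ref{eq:var}) is $1+2s$. Letting
$s\to\gamma_a/\kappa$ proves the lower bound in Eq.~(\ref{eq:global}).

\section{Upper bounds}\label{app:upper}

It suffices to take $\Lambda=0$. For the upper bound in Eq.~(\ref{eq:global}), note that
Eqs.~(\ref{eq:lin}) describe a quadratic Hamiltonian with vacuum losses on $\delta c$ and
$\delta B$. We use the observation of Refs.~\cite{RG,Linowski} that a Hamiltonian cannot
compensate for a dissipative change of the symplectic eigenvalues.

Let $\beta_j$, $j=1,2,3$, now be the Williamson modes of the steady state. The state is a
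product of thermal states in these modes, with
$\langle\{\beta_j,\beta_j^\dagger\}\rangle=\nu_j\ge1$. Expand
\begin{equation}
\delta c=\sum_j(u_j\beta_j+v_j\beta_j^\dagger),\qquad
\delta B=\sum_j(U_j\beta_j+V_j\beta_j^\dagger),
\end{equation}
and set $R_j^-=\kappa|u_j|^2+\gamma_a|U_j|^2$ and $R_j^+=\kappa|v_j|^2+\gamma_a|V_j|^2$.
The state commutes with $\beta_j^\dagger\beta_j$, so the Hamiltonian does not contribute to
$d\langle\beta_j^\dagger\beta_j\rangle/dt$. Stationarity then requires
$R_j^-(\nu_j-1)=R_j^+(\nu_j+1)$. With $\Gamma_j=R_j^--R_j^+$, this and the commutation
relations give
\begin{equation}
R_j^\mp=\tfrac12\Gamma_j(\nu_j\pm1),\qquad\Gamma_j\ge0,\qquad\sum_j\Gamma_j=\Gamma .
\end{equation}
For $0<\mu<1$ it follows that
\begin{equation}\label{eq:sum}
\sum_j\Big(\frac{|u_j|^2}{\nu_j+\mu}+\frac{|v_j|^2}{\nu_j-\mu}\Big)
\le\frac1\kappa\sum_j\Gamma_j\frac{\nu_j^2-\mu}{\nu_j^2-\mu^2}\le\frac\Gamma\kappa .
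\end{equation}
For $L=L_c+L_m=\sum_j(l_j\beta_j+l_j'\beta_j^\dagger)$ we have
$[L,\delta c^\dagger]=\sum_j(l_ju_j^*-l_j'v_j^*)$ and
\begin{equation}
\langle\{L,L^\dagger\}\rangle+\mu[L,L^\dagger]
=\sum_j\big[|l_j|^2(\nu_j+\mu)+|l_j'|^2(\nu_j-\mu)\big].
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:sum}) yield
\begin{equation}
[L_c,L_c^\dagger]\le\big|[L,\delta c^\dagger]\big|^2\le
\frac\Gamma\kappa\Big(\langle\{L,L^\dagger\}\rangle+\mu[L,L^\dagger]\Big).
\end{equation}
For $\mu=\kappa/(2\Gamma)$ this is
$\langle\{L,L^\dagger\}\rangle\ge\mu([L_c,L_c^\dagger]-[L_m,L_m^\dagger])$. Replacing $L$ by
$L^\dagger$ gives the opposite sign. By Eq.~(\ref{eq:var}), $\eta\ge\kappa/(2\Gamma)$, as
claimed.

To prove Eq.~(\ref{eq:media}), let $\chi(\omega)=[(-i\omega-\bar J)^{-1}]_{11}$ for the
enlarged system. Let $S_+(\omega)$ and $S_-(\omega)$ be the anticommutator and commutator
spectra of $\delta c$. Preservation of the commutators gives $S_-=2\,{\rm Re}\,\chi$. Both
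operator orderings have nonnegative spectra, and the cavity input alone contributes
$2\kappa|\chi|^2$ to $S_+$. Hence
\begin{equation}\label{eq:spectra}
S_+\ge|S_-|,\qquad S_+\ge\kappa S_-^2/2 .
\end{equation}
The mirror equation gives $m^\dagger(\omega)=(g/\omega)\,\delta c(\omega)$, so $W_{12}$ is
real. For an entangled state, the minimum in Eq.~(\ref{eq:var}) is therefore attained by
$L=\delta c-\tau m^\dagger$ with real $\tau$. With $q(\omega)=1-\tau g/\omega$,
\begin{equation}
(1+\tau^2)\eta=\int\frac{d\omega}{2\pi}S_+q^2,\qquad
1=[L,\delta c^\dagger]=\int\frac{d\omega}{2\pi}S_-q .
\end{equation}
Let $0<\mu<1$. By Eq.~(\ref{eq:spectra}), the function $S_+q^2-\mu S_-q$ is nonnegative where
$|q|\ge\mu$, and it is at least $-\mu^2/(2\kappa)$ everywhere. The set $|q|<\mu$ has length
$2|\tau|g\mu/(1-\mu^2)$. Integration gives
\begin{equation}
(1+\tau^2)\eta\ge\mu-\frac{|\tau|g\mu^3}{2\pi\kappa(1-\mu^2)} .
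\end{equation}
We also have $(1+\tau^2)\eta\ge|[L,L^\dagger]|=|1-\tau^2|$, so $\eta\to0$ forces
$|\tau|\to1$. Choosing $\mu^2=2\pi\kappa/(3g)$ gives $\eta\ge(\mu/3)[1+o(1)]$, which is
Eq.~(\ref{eq:media}).

\end{document}
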